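\documentclass[12pt]{amsart}
\usepackage{amssymb, amscd, amsmath, amsthm}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title{Realization and the Loop Theorem for $PD_3$-pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Turaev's module condition alone characterizes the fundamental groups and
peripheral subgroups of $PD_3$-pairs. The boundary need not be given in advance,
and it may be compressible and contain spheres and projective planes.
We classify the resulting pairs and deduce Dehn's Lemma and the topological
Loop Theorem for all $PD_3$-pairs. In particular, the hypotheses on free factors
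and on the orientation character in Hillman's Realization Theorem are not needed
for realization, and every pair without orientation-reversing involutions is well-built.
\end{abstract}

\keywords{Dehn's Lemma, Loop Theorem, $PD_3$-pair, peripheral subgroup, Turaev condition}

\subjclass{57P10}

\maketitle

Poincar\'e duality complexes and pairs abstract the homotopy theory of closed and
bounded manifolds. In dimension 3 the closed case is governed by two theorems.
Hendriks classified $PD_3$-complexes by the fundamental group $G$, the orientation
character $w$ and a class $\mu\in H_3(G;\Z^w)$ \cite{He}. Turaev showed that such
data occur exactly when a module homomorphism associated with $\mu$ is a stable
equivalence \cite{Tu}.

For pairs, Bleile proved a classification theorem when the boundary is aspherical,
and a realization theorem when it is also $\pi_1$-injective \cite{Bl}.
(See also \cite{Bl22}.) Hillman allowed the boundary to be compressible
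\cite[Theorem 11]{Hi20}, \cite[Chapter 13]{Hi}. His theorem starts from
homomorphisms $\kappa_j$ from aspherical surface groups to $G$ and a relative
homology class satisfying the boundary compatibility and Turaev conditions.
The $\kappa_j$ must satisfy the conclusion of Crisp's Algebraic Loop Theorem
\cite{Cr07}, and there are necessary conditions on the factors of $G$ and of the
images of the $\kappa_j$. There are two further hypotheses. One is that $w$ does
not {\it split}, that is, no element of order 2 reverses orientation. The other,
which was not known to be necessary, is that $G$ has a free factor of a certain rank $r+s$.

The pairs so obtained are {\it well-built}: they result from adding 1-handles to
a connected sum of $PD_3$-complexes, 3-balls and aspherical pairs with
$\pi_1$-injective boundary. Hillman has since proved that aspherical pairs are
well-built, and records the general case as open \cite{Hi26}. What has been missing
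is a way to cut a $PD_3$-pair along a disc. (See also \cite[\S3]{DH}.)

We shall prove a realization theorem in which no surfaces are given and the Turaev
condition is the only hypothesis. Let $G$ be finitely presentable, let $\{B_j\}$ be a
non-empty finite family of finitely generated subgroups, and let $\Delta$ be the
kernel of the augmentation $\oplus_j\Z[G/B_j]\to\Z$.
{\it There is a $PD_3$-pair with fundamental group $G$, orientation character $w$
and peripheral subgroups $B_j$ if and only if $\Delta$ is stably equivalent to the
cokernel of the $w$-conjugate transpose of a Fox Jacobian for $G$.}
Moreover, each class in $H_3(G,\{B_j\};\Z^w)$ which satisfies the Turaev condition
is realized by exactly one homotopy type (Theorem \ref{main}).
The boundary is recovered from the algebra.

The proof builds each pair by adding 1-handles to pairs with $\pi_1$-injective
boundary, and the handles can be prescribed. This gives Dehn's Lemma and the Loop
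Theorem in their topological forms, for all $PD_3$-pairs and without stabilization
(Theorem \ref{dehn}). It follows that a pair is well-built whenever $w$ does not
split. (Some restriction is needed here, as $RP^2\times[0,1]$ shows.) Hillman's
criterion becomes necessary and sufficient, for all boundaries and all $w$, and
the free factor of rank $r+s$ becomes a conclusion (Corollaries \ref{triples} and
\ref{free}). We also characterize the peripheral systems $\{\kappa_j\}$ without
reference to a class $\mu$ (Theorem \ref{systems}), a problem raised in \cite[\S1]{Hi20}.

The invariants are defined in \S1. In \S2 we show that the Turaev condition makes
each $B_j$ a free product of a free group and groups with at most one end, and in \S3
we extend these splittings to a splitting of $G$. In \S4 we show that the algebra
determines the boundary, and the classification follows in \S5. The incompressible
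case is treated in \S6, and \S7 contains the main result. The last two sections
concern the Loop Theorem and peripheral systems.

\section{the turaev condition}

All $PD_3$-pairs $(P,\partial P)$ are finitely dominated, and $P$ is connected
unless we say otherwise. We assume that $\partial P\neq\emptyset$, and speak of
$PD_3$-complexes in the closed case. Every $PD_2$-complex is homotopy equivalent to
a closed surface \cite{EM,EL,Wa}, so we take $\partial P$ to be a collared closed
surface. Adding a handle along the boundary of a $PD_3$-pair gives another such
pair \cite[Theorem 2.1]{Wa}.

Throughout, $G$ is a finitely presentable group, $w:G\to\{\pm1\}$ is a homomorphism,
$\Lambda=\Z[G]$ and $I(G)$ is the augmentation ideal. Homology has coefficients
$\Z^w$ unless others are shown. Modules are left modules. We write $M^*$ for
$\Hom_\Lambda(M,\Lambda)$, made into a left module by $g\mapsto g^{-1}$, and
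$M^\dagger=M^*\otimes\Z^w$ for the same group with the structure given by the
involution $\bar g=w(g)g^{-1}$.

The {\it stable category\/} has as morphisms the homomorphisms modulo those which
factor through projective modules. Its isomorphisms are {\it stable equivalences}.
An epimorphism $\eta$ with a stable right inverse $\sigma$ splits, because
$\eta\sigma-1$ factors through a projective module and so lifts through $\eta$.
If $F_2\to F_1\to M\to0$ is a presentation by finitely generated projective modules,
the {\it transpose\/} $\Tr M$ is the cokernel of $F_1^\dagger\to F_2^\dagger$.
This is an additive contravariant functor on the stable category of finitely
presentable modules, and its square is isomorphic to the identity \cite{AB}.
The cokernel mentioned in the introduction is $\Tr I(G)$.

A $G$-set $V$ is {\it of finite type\/} if it is non-empty and has finitely many
orbits and finitely generated stabilizers $G_v$. Thus $V=\amalg_jG/B_j$. The module
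$\Delta=\Delta(V)=\mathrm{Ker}(\Z[V]\to\Z)$ is then finitely presentable.
Following \cite{BE}, let
\[
H_q(G,V)=\Tor^\Lambda_{q-1}(\Z^w,\Delta),\quad
H_q(V)=\Tor^\Lambda_q(\Z^w,\Z[V])=\oplus_jH_q(B_j).
\]
These are the homology groups of $(K,L)$ and $L$, where $K=G\backslash EG$ and
$L=G\backslash(EG\times V)\simeq\amalg_jK(B_j,1)$.
(We replace maps by inclusions when convenient.)
Let $\partial:H_3(G,V)\to H_2(V)$ be the connecting homomorphism.

A {\it complex over\/} $M$ is a projective chain complex $F$ in degrees $\geq1$,
finitely generated in degrees $\leq2$, with $H_1(F)=M$. Adding summands in degrees
$\geq3$ turns it into a resolution. Thus a 3-cycle $1\otimes c$ of
$\Z^w\otimes_\Lambda F$ represents a class $\mu\in\Tor_2^\Lambda(\Z^w,M)$.
The stable class $\nu(\mu)$ of
\[
\eta_c:\Tr M\to I(G),\qquad \eta_c(\phi)=\overline{\phi(\partial c)}
\quad(\phi\in F_2^\dagger),
\]
depends only on $\mu$, and $\nu(f_*\mu)=\nu(\mu)\circ\Tr f$ for $f:M\to M'$.
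The class $\mu$ {\it satisfies the Turaev condition\/} if $\nu(\mu)$ is a stable
equivalence. If $V$ is of finite type and $\mu\in H_3(G,V)$ satisfies this
condition we call $(G,V,w,\mu)$ a {\it Turaev quadruple}. An isomorphism of
quadruples consists of a group isomorphism and an equivariant bijection which
preserve $w$ and $\mu$.

Let $(P,\partial P)$ be a $PD_3$-pair with a chosen fundamental class, and let
$\partial\widetilde P$ be the preimage of $\partial P$ in the universal cover.
Put $G=\pi_1(P)$, $w=w_1(P)$ and $V=\pi_0(\partial\widetilde P)$. The stabilizers
are the peripheral subgroups, and $H_1(P,\partial P;\Lambda)=\Delta(V)$.
The fundamental class represents a class $\mu\in H_3(G,V)$, and $(G,V,w,\mu)$ is the
{\it fundamental quadruple\/} of the pair.
The next two lemmas adapt arguments of \cite{Tu,Bl}.

\begin{lemma}
\label{necessary}
Fundamental quadruples are Turaev quadruples. If $V$ is of finite type, then some
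class in $H_3(G,V)$ satisfies the Turaev condition if and only if $\Delta(V)$ is
stably equivalent to $\Tr I(G)$.
\end{lemma}

\begin{proof}
The complex $C_*(P,\partial P;\Lambda)$ is chain homotopy equivalent to a complex
$A_3\to A_2\to A_1$ of finitely generated projective modules. Let $1\otimes c$ be a
fundamental cycle. By duality, $\Tr\Delta$ is the kernel of the epimorphism
$A_3^\dagger\to\Z$ given by evaluation on $1\otimes c$. The map
$\phi\mapsto\overline{\phi(c)}$ from $A_3^\dagger$ to $\Lambda$ covers the identity
of $\Z$ and restricts to $\eta_c$. Hence $\eta_c$ is a stable equivalence, by
Schanuel's Lemma.

For the second assertion it suffices to show that $\nu$ is onto. Let $F$ be a
complex over $\Delta$ which is a resolution. A homomorphism $\Tr\Delta\to I(G)$ has
the form $\phi\mapsto\overline{\phi(z)}$ for some cycle $z\in F_2$ with
$1\otimes z=0$. It is $\eta_c$ for any $c$ with $\partial c=z$.
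\end{proof}

\begin{lemma}
\label{normal}
Let $(G,V,w,\mu)$ be a Turaev quadruple, let $F$ be a complex over $\Delta$ with
$H_2(F)=0$, and let $\tilde\mu\in H_3(\Z^w\otimes_\Lambda F)$ represent $\mu$.
After adding to $F$ a contractible complex $\Lambda^n\to\Lambda^n$ in degrees $3$
and $2$, there are a complex $A=(A_3\to A_2\to A_1)$ of finitely generated projective
modules, a chain map $A\to F$ which is the identity in degrees $\leq2$, and a
$3$-cycle $1\otimes a$ with image $\tilde\mu$, such that
\begin{equation}
\label{res}
0\to\Delta^\dagger\to A_1^\dagger\to A_2^\dagger\to A_3^\dagger\to\Z\to0
\end{equation}
is exact, the last map being evaluation on $1\otimes a$.
In particular, $\Ext^1_\Lambda(\Delta,\Lambda)=0$.
\end{lemma}

\begin{proof}
Let $1\otimes c$ represent $\tilde\mu$, let $g_1,\dots,g_n$ generate $G$, and let
$b_1,\dots,b_n$ be the new basis elements of degree 3. Replacing $c$ by
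$c+\sum\overline{(g_i-1)}b_i$ does not change $\tilde\mu$, and makes $\eta_c$ onto.
Hence $\eta_c$ splits. Its kernel $R$ is finitely generated and stably zero, and so
is projective. Let $A_3\to F_2$ be dual to the composite
\[
F_2^\dagger\to\Tr\Delta\cong I(G)\oplus R\subset\Lambda\oplus R.
\]
Then $A_3=\Lambda a\oplus R^\dagger$, with $\partial a=\partial c$, and \eqref{res}
is exact. Send $a$ to $c$, and use $H_2(F)=0$ to lift $R^\dagger\to F_2$ to $F_3$.
Finally, a homomorphism $A_2\to\Lambda$ which kills all cycles kills $\partial A_3$,
and so comes from $A_1^\dagger$. Thus $\Ext^1_\Lambda(\Delta,\Lambda)=0$.
\end{proof}

The following is the algebraic part of Turaev's Splitting Theorem.

\begin{lemma}
\label{split}
Let $G$ be the free product of $G_1,\dots,G_n$ and a free group. Let $M$ be the direct
sum of a finitely generated free module and the modules $\Lambda\otimes_{G_i}M_i$,
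where $M_i$ is a finitely presentable $\Z[G_i]$-module. A class in
$\Tor_2^\Lambda(\Z^w,M)=\oplus_i\Tor_2^{\Z[G_i]}(\Z^w,M_i)$ satisfies the Turaev
condition if and only if all its components $\mu_i$ do.
\end{lemma}

\begin{proof}
The ideal $I(G)$ is the direct sum of the modules $\Lambda\otimes_{G_i}I(G_i)$ and a
free module, and $\nu(\sum\mu_i)$ is stably the direct sum of the maps
$\Lambda\otimes\nu(\mu_i)$. A direct sum of morphisms is invertible if and only if
each summand is. We recover $\nu(\mu_i)$ from $\Lambda\otimes\nu(\mu_i)$ by change
of rings along a retraction $G\to G_i$.
\end{proof}

\section{the peripheral subgroups}

Groups act on graphs without inversions. A {\it connecting graph\/} for a $G$-set $V$
of finite type is a connected $G$-graph $\Xi$ with vertex set $V$ whose edges form
finitely many free orbits. Such graphs exist, since $\Delta$ is generated by finitely
many differences $u-v$. Taking the coefficient of $1\in G$ identifies $\Delta^*$ with
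the module of functions $V\to\Z$ which jump across only finitely many edges of $\Xi$,
modulo constants.

If $H$ is infinite and finitely generated, its end module $E(H)=H^1(H;\Z[H])$ is the
module of locally constant integer-valued functions on the space of ends, modulo
constants. For a Turaev quadruple with $G$ infinite, we may dualize
$0\to\Delta\to\Z[V]\to\Z\to0$ and use Lemma \ref{normal} to get an exact sequence
\begin{equation}
\label{ends}
0\to\Z[V_0]\to\Delta^*\to E(G)\to\bigoplus_{u\in V\setminus V_0}E(G_u)\to0.
\end{equation}
Here $V_0$ is the set of points with finite stabilizer, and $G$ permutes the summands
of the last term. The use of periodic cohomology below follows Crisp \cite{Cr00}.

\begin{lemma}
\label{torsion}
Let $(G,V,w,\mu)$ be a Turaev quadruple and let $t\in G_v$ have prime order $p$.
Then $w(t)=-1$, and $t$ fixes no end of $G_v$.
\end{lemma}

\begin{proof}
Let $C=\langle t\rangle$, and let $h(M)$ be the pair of $\mathbb F_p$-dimensions of
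the Tate groups $\widehat H^0(C;M)$ and $\widehat H^1(C;M)$.
By \eqref{res} and dimension shifting, $h(\Delta^\dagger)=(0,1)$.
For each finite $C$-invariant set of edges of $\Xi$, consider the functions which
vanish at $v$ and jump only across these edges. They form a permutation module for
$C$, and $\Delta^*$ is the directed union of these modules.
Hence $\widehat H^1(C;\Delta^*)=0$. Therefore $w(t)=-1$ and $p=2$. Twisting by $w$
now interchanges the two entries of $h$, so $h(\Delta^*)=(1,0)$.

Suppose that $t$ lies in an infinite finitely generated group $H$ and fixes $e$ of
its ends. Then
\begin{equation}
\label{fixed}
h(E(H))=(0,1)\text{ if }e=0,\qquad h(E(H))=(e-1,0)\text{ if }1\leq e\leq\infty.
\end{equation}
This holds for any prime $p$. It is clear for functions modulo constants on a finite
$C$-set, and follows for the space of ends by passing to the limit.

We may assume that $G$ is infinite. Let $k\geq1$ be the number of fixed points of $t$
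in $V$. As a $C$-module $\Delta\cong\Z[V\setminus\{v\}]$, so $h(\Delta)=(k-1,0)$.
By \eqref{res}, $A$ is dual to the beginning of a projective resolution of $\Z$. Hence
$H_3(A)=0$ and $H_2(A)=E(G)\otimes\Z^w$, while $H_1(A)=\Delta$. Dimension shifting gives
$h(E(G))=(0,k-1)$. In particular $k\leq2$, by \eqref{fixed}.

Let $k_0$ be the number of fixed points in $V_0$. For each other fixed point $u$ let
$e_u$ be the number of ends of $G_u$ fixed by $t$. Only the fixed points contribute to
the Tate cohomology of the outer terms of \eqref{ends}. The difference of the entries of $h$
is additive in exact sequences, so the $e_u$ are finite and
\[
k_0-1+(1-k)-\sum_u(e_u-1)=0.
\]
The sum has $k-k_0$ terms, and so every $e_u$ is 0.
\end{proof}

A {\it forest over\/} $V$ is a $G$-forest $\Phi$ with $\pi_0(\Phi)=V$ such that
$G\backslash\Phi$ is finite, the edge stabilizers are trivial, and the vertex
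stabilizers are finitely generated and have at most one end. If $U$ and $\mathcal E$
are its sets of vertices and edges, then $\Z[\mathcal E]$ is free and there are exact sequences
\begin{equation}
\label{forestseq}
\begin{gathered}
0\to\Z[\mathcal E]\to\Z[U]\to\Z[V]\to0,\\
0\to\Z[\mathcal E]\to\Delta(U)\to\Delta(V)\to0.
\end{gathered}
\end{equation}

\begin{lemma}
\label{forest}
If $(G,V,w,\mu)$ is a Turaev quadruple then there is a forest over $V$.
\end{lemma}

\begin{proof}
By Lemma \ref{torsion}, the finite subgroups of $B=G_v$ have order at most 2.
A finitely generated group whose finite subgroups have bounded order is accessible
\cite{Li}. Thus $B$ is the fundamental group of a finite graph of groups with finite
edge groups and finitely generated vertex groups having at most one end.
A one-ended subgroup fixes an end of $B$, and so is torsion free, by Lemma \ref{torsion}.
Hence an edge with non-trivial group joins vertices with groups of order 2.
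Collapse such edges as long as they are not loops. A remaining loop would give a
subgroup $\Z\times\Z/2\Z$, whose involution would fix an end of $B$.
Thus all edge groups are now trivial. We obtain $\Phi$ by inducing the Bass--Serre
trees up to $G$, one for each orbit in $V$.
\end{proof}

If $C$ has order 2 and $w|_C\neq1$ then $H_3(C)=0$, and $H_2(C)\cong\Z/2\Z$ is
generated by the image of a fundamental class of $RP^2$.

\begin{lemma}
\label{rp2}
Let $(G,V,w,\mu)$ be a Turaev quadruple. If $C=G_v$ has order $2$ then the component
of $\partial\mu$ in $H_2(C)$ is non-zero.
\end{lemma}

\begin{proof}
Let $C=\langle t\rangle$, and form $V'$ by replacing the orbit $Gv$ by $G$.
The natural epimorphism $q:\Delta(V')\to\Delta(V)$ has kernel $\Lambda(t-1)$, which is
also the kernel of $\Lambda\to\Z[G/C]$. Hence the obstruction to lifting $\mu$ along
$q$ factors through the component in question. Suppose that this is zero, so that
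$\mu=q_*\mu'$. Then $\nu(\mu)=\nu(\mu')\circ\Tr q$, so $\Tr q$ has a stable left inverse.
Thus $q$ has a stable right inverse, and splits.

If $t$ fixed a point $u\neq v$ then $v-u$ would lift to a $t$-invariant element of
$\Z[V']$. Its coefficients at the two preimages of $v$ would be equal and have sum 1,
which is impossible. Hence $\Delta(V)$ is free over $\Z[C]$.

On the other hand, $\Lambda(t-1)\subset I(G)\subset\Delta(V')$, so
$\Lambda(t-1)\cong\Lambda/\Lambda(1+t)$ is a direct summand of $I(G)$.
Since $w(t)=-1$, its transpose is $\Lambda/\Lambda(1-t)=\Z[G/C]$. This is therefore
a retract of $\Delta(V)$ in the stable category. But $\widehat H^0(C;\Z[G/C])\neq0$,
and we have a contradiction.
\end{proof}

\section{from forests to trees}

The next lemma supplies the splitting of $G$ which in a 3-manifold would come from a
system of discs. It is a relative form of Dunwoody's criterion for free factors
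\cite[Corollary IV.5.3]{DD}, which was used in \cite{Hi20}. The proof uses Dunwoody's
method of cuts, with the finiteness argument of \cite{TW} and the device of minimizing
crossings from \cite{Kr}.

\begin{lemma}
\label{tree}
Let $\Phi$ be a forest over $V$, and suppose that $\Ext^1_\Lambda(\Delta(V),\Lambda)=0$.
Then there are a $G$-tree $T$ and a map of $G$-graphs $\Phi\to T$ which is surjective
on vertices and bijective on edges.
\end{lemma}

\begin{proof}
Let $\Xi$ be a connecting graph for $U$ which contains $\Phi$. For $S\subset U$ let
$\delta S$ be the set of edges of $\Xi$ with exactly one end in $S$. The {\it sides\/}
of $S$ are $S$ and $U\setminus S$. If $e\in\mathcal E$, call $S$ an {\it $e$-cut\/} if
$\delta S$ is finite and $\delta S\cap\mathcal E=\{e\}$.

The second sequence in \eqref{forestseq} splits. Hence for each $e$ there is a function
$U\to\Z$ with finitely many jumps which jumps across $e$ and across no other edge of
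$\Phi$. One of its superlevel sets is an $e$-cut. Call an $e$-cut {\it minimal\/} if
$|\delta S|$ is least among $e$-cuts. These minima are bounded, since
$G\backslash\mathcal E$ is finite. Each side of a minimal $e$-cut spans a connected
subgraph, for otherwise we could replace it by its component which meets $e$.

In any connected graph, a given edge $f$ lies in $\delta S$ for only finitely many $S$
with connected sides and $|\delta S|\leq n$. Indeed, if $f$ separates then
$\delta S=\{f\}$. Otherwise $\delta S$ meets a fixed path which joins the ends of $f$
and avoids $f$, and we may delete $f$ and use induction on $n$.

Two subsets of $U$ {\it cross\/} if each side of one meets each side of the other.
Let $m(S)$ be the number of minimal cuts which cross $S$, where $e$ ranges over all of
$\mathcal E$. If $\delta S$ is finite then so is $m(S)$. For each side of a minimal cut $Z$
crossing $S$ contains an edge of $\delta S$, and so $\delta Z$ meets a fixed finite
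connected subgraph containing $\delta S$. We claim that if minimal cuts $S$ and $S'$ cross then
\begin{equation}
\label{cross}
m(S\setminus S')+m(S'\setminus S)<m(S)+m(S').
\end{equation}
A set $Z$ which crosses both differences crosses both $S$ and $S'$. If $Z$ crosses one
difference, say $S\setminus S'$, then it crosses $S$ or $S'$. Otherwise each of
$U\setminus S$ and $S'$ would lie in a side of $Z$. This would be the same side, since they
meet, and it would contain the complement of $S\setminus S'$. Finally, $S$ crosses $S'$ but
crosses neither difference. This proves \eqref{cross}.

Since $G$ acts freely on $\mathcal E$, we may choose equivariantly, for each $e$,
a minimal $e$-cut $S_e$ with $m(S_e)$ least. Let $e\neq f$. Let $S$ be the side of $S_e$
which misses the ends of $f$, and $S'$ the side of $S_f$ which misses the ends of $e$.
Then $S\setminus S'$ is an $e$-cut and $S'\setminus S$ is an $f$-cut. Counting edges gives
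\[
|\delta(S\setminus S')|+|\delta(S'\setminus S)|\leq|\delta S|+|\delta S'|,
\]
so both are minimal. By \eqref{cross} and the choice of $S_e$ and $S_f$, the sets $S$ and
$S'$ do not cross. Each of $S\setminus S'$, $S'\setminus S$ and $U\setminus(S\cup S')$
contains an end of $e$ or of $f$. Hence $S\cap S'=\emptyset$.

For $x,y\in U$ let $d(x,y)$ be the number of $e$ such that $S_e$ separates $x$ from $y$.
This is finite, since each such $\delta S_e$ meets a fixed path from $x$ to $y$.
Form $T$ from $\Phi$ by identifying $x$ with $y$ whenever $d(x,y)=0$. The only edge of $T$
joining the two sides of $S_e$ is $e$, and so $T$ has no circuits.

Suppose that $S_e$ separates $x$ from $y$, and let $x'$ and $y'$ be the ends of $e$ on
their respective sides. If $S_f$ separates $x$ from $x'$ then $f\neq e$, and the side $S'$
of $S_f$ which misses $e$ contains $x$. It is disjoint from one side of $S_e$, which must be
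the side containing $y$. Thus $S_f$ separates $x$ from $y$. Hence $d(x,x')<d(x,y)$, and
similarly $d(y',y)<d(x,y)$. By induction on $d$, the graph $T$ is connected.
\end{proof}

\section{recovering the boundary}

A {\it $(G,w)$-surface\/} is an oriented surface $\Sigma$ without boundary, not necessarily
connected, with a free, proper and cocompact action of $G$ such that $g$ multiplies the
orientation by $w(g)$. If $V=\pi_0(\Sigma)$ there is an equivariant map
$\Sigma\to EG\times V$ over $V$, unique up to homotopy. The fundamental class of
$G\backslash\Sigma$ thus determines a class $[\Sigma]\in H_2(V)$.
An {\it equivalence over\/} $V$ is an equivariant, orientation-preserving homeomorphism
which induces the identity of $V$. For a $PD_3$-pair, $\partial\widetilde P$ is a
$(G,w)$-surface and $[\partial\widetilde P]=\partial\mu$.

Let $\Phi$ be a $G$-graph with vertex set $\pi_0(\Sigma)$ whose edges form finitely many
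free orbits. For each edge choose a disc in each of the components corresponding to its
ends, equivariantly and with all discs disjoint. Replace each pair of discs by a tube,
compatibly with the orientations. The resulting $(G,w)$-surface $\Sigma(\Phi)$, together
with the belt circles of its tubes, is well defined up to equivalence over $\pi_0(\Phi)$.
Indeed, two choices of disc in one component are joined by a path. We may push the image
disc along the image path by an isotopy of $G\backslash\Sigma$ which fixes the other discs,
and the isotopy lifts equivariantly. The tubes may also be added one orbit at a time.

We call $\Sigma$ {\it geometric\/} if it has the form $\Sigma_0(\Phi)$, where the components
of $\Sigma_0$ are simply connected and $\Phi$ is a forest. The vertex stabilizers are then
fundamental groups of closed surfaces, so $\Phi$ is a forest over $V=\pi_0(\Sigma)$.
By \eqref{forestseq}, $H_3(V)\cong H_3(U)=0$ and $H_2(U)\cong H_2(V)$. The last isomorphism
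takes $[\Sigma_0]$ to $[\Sigma]$, since these surfaces cobound the trace of the surgery.

Let $Y=\amalg Y_j$ be a closed surface with a chosen fundamental class, and let
$\kappa_j:\pi_1(Y_j)\to G$ satisfy $w\kappa_j=w_1(Y_j)$. The induced $G$-cover of $Y$ is a
$(G,w)$-surface. By van Kampen's Theorem, it is geometric if and only if each $\kappa_j$ is
{\it geometric\/} in the sense of \cite{Hi20}: its kernel is normally generated by finitely
many disjoint two-sided simple closed curves.

We use the Algebraic Loop Theorem in the following form: a component of $\partial P$ which
is not $\pi_1$-injective contains an essential simple closed curve which is null-homotopic
in $P$ \cite{Cr07}, \cite[Theorem 3.10]{Hi}.

\begin{lemma}
\label{alt}
Let $(P,\partial P)$ be a $PD_3$-pair, and let $\gamma$ be a finite family of disjoint simple
closed curves in $\partial P$ which are null-homotopic in $P$. Then $\partial\widetilde P$
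is a geometric surface $\Sigma_0(\Phi)$ having the lifts of $\gamma$ among its belt circles.
\end{lemma}

\begin{proof}
Null-homotopic curves are two-sided, and adding 2-handles along them does not change $G$.
Add 2-handles along $\gamma$, and then along curves provided by the Algebraic Loop Theorem,
isotoped off the earlier handles. Each of the latter steps lowers the sum of the squares
of the mod 2 first Betti numbers of the boundary components. Thus we reach a
$\pi_1$-injective boundary. Let $\Sigma_0$ be its $G$-cover, and let $\Phi$ be the graph dual to
the lifts of all these curves in $\partial\widetilde P$.

Since $H^2(P,\partial P;\Lambda)\cong H_1(P;\Lambda)=0$, restriction maps $H^1(P;\Lambda)$ onto
$H^1(\partial P;\Lambda)=H^1_c(\partial\widetilde P;\Z)$. As $H^1(\widetilde P;\Z)=0$, the map
$H^1_c(\partial\widetilde P;\Z)\to H^1(\partial\widetilde P;\Z)$ is zero. Hence every circle in
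$\partial\widetilde P$ separates its component, and $\Phi$ is a forest.
\end{proof}

The next proof combines handle slides with the folds of Stallings \cite{St}.

\begin{lemma}
\label{surface}
Geometric $(G,w)$-surfaces $\Sigma_0(\Phi)$ and $\Sigma_0'(\Phi')$ with the same set of
components $V$ and the same class in $H_2(V)$ are equivalent over $V$.
If $\Phi=\Phi'$ the equivalence may be chosen to match corresponding belt circles.
\end{lemma}

\begin{proof}
Suppose first that $\Phi=\Phi'$. Then $[\Sigma_0]=[\Sigma_0']$ in $H_2(U)$. Let $x\in U$.
If $G_x$ is infinite the corresponding components are planes. They are $G_x$-equivariantly
homeomorphic, since homotopy equivalences of closed surfaces are homotopic to homeomorphisms.
The orientations agree, because the classes in $H_2(G_x)\cong\Z$ do. If $G_x$ is finite the
components are spheres, with the trivial or the antipodal action, and the antipodal map can be
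used to correct the orientation. Thus $\Sigma_0$ and $\Sigma_0'$ are equivalent over $U$,
and this case follows.

In general, each vertex stabilizer of either forest fixes a vertex in the corresponding
component of the other, since it has at most one end. Hence there is a $G$-map
$f:\Phi\to\Phi'$ over $V$. Subdividing an orbit of edges merely inserts spheres into the tubes,
so we may assume that $f$ sends each edge to an edge or a vertex. We use two moves, each of
which lowers the number of orbits of edges of $\Phi$ without changing the surface.

(i) Suppose that $f$ sends an edge $e=[x,y]$ to a vertex. The stabilizer $H$ of this vertex
fixes a vertex $z$ in the component of $\Phi$ containing $e$. Let $y$ be the end further from
$z$. An element taking $x$ to $y$ would lie in $H$ and preserve distance from $z$, so
$y\notin Gx$. Moreover $G_y\leq H$ fixes the path from $z$ to $y$, so $G_y=1$.
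Hence adding the tubes for $Ge$ only forms a connected sum with $S^2$ in the quotient surface.
We absorb these tubes into $\Sigma_0$ and collapse $Ge$.

(ii) Suppose that distinct edges $e=[x,y]$ and $e'=[x,y']$ map to the same edge. They lie in
different orbits, since the edges of $\Phi'$ have trivial stabilizers. Replace $Ge'$ by the
orbit of a new edge $[y,y']$. The old and new graphs agree once $Ge$ is collapsed. So the new
graph is a forest over $V$, and it gives the same surface, as we see by adding the tubes for
$Ge$ first. Now apply (i) to $[y,y']$.

When neither move applies $f$ is locally injective. It is then an embedding, since it is a map
of forests which is bijective on components. Applying (i) to the nearest-point retraction
$\Phi'\to\Phi$ reduces us to the case $\Phi=\Phi'$.
\end{proof}

\section{the classification theorem}

Let $N\to K$ be a map such that the induced $G$-cover of $N$ has set of components $V$.
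It factors through $L$, and comparing the sequences of the pairs $(K,N)$ and $(K,L)$ gives an
exact sequence
\begin{equation}
\label{mv}
H_3(V)\to H_3(K,N)\to H_3(G,V)\oplus H_2(N)\to H_2(V).
\end{equation}
If $N$ is the quotient of a geometric surface then $H_3(V)=0$. In that case a class in
$H_3(K,N)$ is determined by its boundary and its image in $H_3(G,V)$.

The obstruction theory below follows \cite{He,Bl}. For the comparable problem of extending
Waldhausen's theorem to 3-manifolds with compressible boundary, see \cite{Ev}.

\begin{theorem}
\label{class}
Let $(P,\partial P)$ and $(Q,\partial Q)$ be $PD_3$-pairs with the same fundamental quadruple
$(G,V,w,\mu)$. Then $\partial\widetilde P$ and $\partial\widetilde Q$ are equivalent over $V$.
Every such equivalence covers a homeomorphism $\partial P\to\partial Q$ which extends to a
homotopy equivalence of pairs inducing the identity of $G$ and preserving the fundamental classes.
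\end{theorem}

\begin{proof}
The first assertion follows from Lemmas \ref{alt} and \ref{surface}. Use an equivalence to
identify both boundaries with a surface $Y$, and choose equivariant maps from $\widetilde P$ and
$\widetilde Q$ to $EG$ which agree over $Y$. By \eqref{mv}, the two fundamental classes have the
same image $\tilde\mu\in H_3(K,Y)$.

Regard $Q\to K$ as a fibration with fibre $\widetilde Q$ and with a section over $Y$.
Let $o\in H^3(K,Y;\pi_2(Q))$ be the primary obstruction to extending this section. Its pullback
to $(Q,Y)$ is zero, so $\langle o,\tilde\mu\rangle=0$ in $\Z^w\otimes_\Lambda\pi_2(Q)$.
By duality, evaluation on $[P,Y]$ is an isomorphism from $H^3(P,Y;\pi_2(Q))$ to this group.
Hence the pullback of $o$ to $(P,Y)$ is zero. The cohomology of $(P,Y)$ vanishes above degree 3,
so there is a map $f:P\to Q$ over $K$ which is the identity on $Y$.

Since $H_3(Q,Y)\to H_2(Y)$ is injective, $f_*[P,Y]=[Q,Y]$. The map $f$ induces an isomorphism
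on $H^1(-,Y;\Lambda)=\Hom_\Lambda(\Delta,\Lambda)$, and hence on $H_2(-;\Lambda)$, by duality.
Both universal covers have no homology above degree 2, since $Y\neq\emptyset$.
Thus $f$ is a homotopy equivalence.
\end{proof}

\section{incompressible boundary}

We now attach 3-cells as in \cite{Tu,Bl}. The difference is that we do not know beforehand that
the boundary satisfies duality.

\begin{lemma}
\label{injective}
A Turaev quadruple $(G,V,w,\mu)$ in which every stabilizer has at most one end is the fundamental
quadruple of a $PD_3$-pair with $\pi_1$-injective boundary.
\end{lemma}

\begin{proof}
Let $V=\amalg G/B_j$. By Lemma \ref{torsion}, $w$ is injective on each finite $B_j$.
Let $N_j$ be $S^2$, $RP^2$ or $K(B_j,1)$, according as $B_j$ is trivial, of order 2 or infinite,
and let $N=\amalg N_j$. We may build $K$ from $N$ by adding no 0-cells and only finitely many
cells of dimensions 1 and 2. By Lemma \ref{rp2} and \eqref{mv}, $\mu$ lifts to a class
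$\tilde\mu\in H_3(K,N)$ whose boundary $y$ is a fundamental class on each $S^2$ and each $RP^2$.

The complex $F=C_*(K,N;\Lambda)$ is a complex over $\Delta$, and $H_2(F)=H_1(N;\Lambda)=0$.
Apply Lemma \ref{normal}, realizing the stabilization by wedging 3-balls onto $K$.
If $A_3$ is not free, wedge on countably many more balls. This replaces $A$ by an equivalent
complex $A'$ with $A_3'=A_3\oplus\Lambda^\infty$ free. Otherwise let $A'=A$.
Let $X_0=N\cup K^{(2)}$. By the relative Hurewicz Theorem, $F_3=\pi_3(N\cup K^{(3)},X_0)$.
The images of a basis of $A_3'$ therefore give attaching maps for 3-cells on $X_0$, together with
maps of these cells to $K$. We obtain a space $X\to K$ with $\pi_1(X)=G$ and
$C_*(X,N;\Lambda)=A'\simeq A$. The class $\alpha\in H_3(X,N)$ of $1\otimes a$ maps to $\tilde\mu$.

Cap product with $\alpha$ gives a chain map $\varphi:A^\dagger_{3-*}\to C_*(X;\Lambda)$.
By \eqref{res}, both complexes have $H_0=\Z$ and $H_1=0$, and $\varphi$ is an isomorphism on
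$H_0$. Thus both begin projective resolutions of $\Z$, and $\varphi$ induces isomorphisms on
cohomology in degrees 0 and 1. Up to sign, the maps which it induces on cohomology are the cap
products $H^q(X;\Lambda)\to H_{3-q}(X,N;\Lambda)$. So these are isomorphisms for $q\leq1$.

We have $H_1(N;\Lambda)=H_3(N;\Lambda)=0$. Also $H^1(N;\Lambda)=0$, since each $B_j$ has at most
one end. Hence cap products give the following diagram with exact rows and coefficients
$\Lambda$, which commutes up to sign:
\[
\begin{array}{ccccccccc}
H^0(X)&\to&H^0(N)&\to&H^1(X,N)&\to&H^1(X)&\to&0\\
\downarrow&&\downarrow&&\downarrow&&\downarrow&&\\
H_3(X,N)&\to&H_2(N)&\to&H_2(X)&\to&H_2(X,N)&\to&0.
\end{array}
\]
The second vertical map is an isomorphism. Indeed, $y$ is a fundamental class on the components
with finite group, and the other components contribute zero to both sides. Hence the third
vertical map is an isomorphism. The first map in the top row is injective, so $H_3(X;\Lambda)=0$.
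The higher homology also vanishes. Therefore $\varphi$ is a homology isomorphism, and so is a
chain homotopy equivalence.

It follows that both cap products with $\alpha$ are isomorphisms, for all coefficient modules.
By the Five Lemma, so is cap product with $y$ on $N$, for all $\Lambda$-modules. Every
$\Z[B_j]$-module is a direct summand of the restriction of a $\Lambda$-module, namely the one
induced from it. Hence each infinite $B_j$ is a $PD_2$-group, and $N$ is homotopy equivalent to a
closed surface with fundamental class $y$. Finally, $X$ is finitely dominated, since $G$ is
finitely presentable and $C_*(X;\Lambda)$ is equivalent to a finite complex of finitely generated
projective modules \cite{Wa66}. Thus $(X,N)$ is the required pair.
\end{proof}

\section{the realization theorem}

\begin{theorem}
\label{main}
Let $G$ be a finitely presentable group, $w:G\to\{\pm1\}$ a homomorphism and $V$ a $G$-set of
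finite type.
\begin{enumerate}
\item If $\mu\in H_3(G,V)$ then $(G,V,w,\mu)$ is the fundamental quadruple of a $PD_3$-pair if
and only if $\mu$ satisfies the Turaev condition. The pair is unique up to homotopy equivalence.
\item The triple $(G,V,w)$ is realized by a $PD_3$-pair if and only if $\Delta(V)$ is stably
equivalent to $\Tr I(G)$.
\item Given any forest $\Phi$ over $V$, the pair in $(1)$ may be obtained by adding $1$-handles to
a possibly disconnected $PD_3$-pair $(Q,\partial Q)$ with $\pi_1$-injective boundary, in such a way
that the handles exhibit $\partial\widetilde P$ as $\Sigma_0(\Phi)$, where $\Sigma_0$ is the
preimage of $\partial Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of Lemmas \ref{necessary} and \ref{forest} and Theorem \ref{class}, it suffices to
construct a pair as in (3) from a Turaev quadruple and a forest $\Phi$.

Lemmas \ref{normal} and \ref{tree} give a tree $T$ and a map $\Phi\to T$. Let $U_x\subset U$ be the
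preimage of a vertex $x\in T^0$. It is a $G_x$-set of finite type, whose stabilizers are vertex
stabilizers of $\Phi$. There is an exact sequence
\[
0\to\bigoplus_{x\in T^0}\Delta(U_x)\to\Delta(U)\to\Delta(T^0)\to0.
\]
Since $T$ is a tree, the submodule $\Z[\mathcal E]$ of $\Delta(U)$ maps isomorphically onto
$\Delta(T^0)$. By \eqref{forestseq}, the maps $U_x\to V$ therefore induce an isomorphism
$\oplus_x\Delta(U_x)\cong\Delta(V)$.

Let $x_1,\dots,x_n$ be the vertices of a lift of a maximal tree in $G\backslash T$, and write
$G_i=G_{x_i}$ and $U_i=U_{x_i}$. Then $G$ is the free product of the $G_i$ and the free group
$\pi_1(G\backslash T)$, so each $G_i$ is finitely presentable. Moreover
$\Delta(V)\cong\oplus_i\Lambda\otimes_{G_i}\Delta(U_i)$. By Lemma \ref{split}, $\mu$ is the sum of
the images of classes $\mu_i\in H_3(G_i,U_i)$ which satisfy the Turaev condition.
Lemma \ref{injective} realizes $(G_i,U_i,w|_{G_i},\mu_i)$ by a pair $(Q_i,\partial Q_i)$ with
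$\pi_1$-injective boundary. Let $Q=\amalg Q_i$.

The components of the $G$-space $\amalg_iG\times_{G_i}\widetilde Q_i$ are simply connected and are
indexed by $T^0$. Its boundary is a $(G,w)$-surface $\Sigma_0$ with $\pi_0(\Sigma_0)=U$. Add a
1-handle for each edge of $\Phi$, equivariantly and compatibly with the orientation of $\Sigma_0$.
The resulting space $\widetilde P$ is simply connected, because $T$ is a tree, and its boundary is
$\Sigma_0(\Phi)$. Hence $P=G\backslash\widetilde P$ is the ambient space of a $PD_3$-pair which
realizes $(G,V,w)$.

Let $W$ be the union of $\partial Q$ and the handles. It contains $\partial P$, and its preimage in
$\widetilde P$ has set of components $V$. The classes $[P,\partial P]$ and $[Q,\partial Q]$ have the
same image in $H_3(P,W)$. Thus the image of $[P,\partial P]$ in $H_3(G,V)$ is the sum of the images
of the $\mu_i$, which is $\mu$.
\end{proof}

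We now return to the setting of \cite{Hi20}, where the boundary is given. Let
$Y=\amalg_{j\in J}Y_j$ be any non-empty closed surface, and let $Y\to K$ induce homomorphisms
$\kappa_j$ with $w\kappa_j=w_1(Y_j)$. Let $V=\amalg G/\mathrm{Im}(\kappa_j)$. A class
$\tilde\mu\in H_3(K,Y)$ satisfies the {\it boundary compatibility condition\/} if its boundary is a
fundamental class of $Y$. Since $C_*(K,Y;\Lambda)$ is equivalent to a complex over $\Delta(V)$,
the Turaev condition of \cite{Bl,Hi20} for $\tilde\mu$ is our condition for its image
$\mu\in H_3(G,V)$.

\begin{cor}
\label{triples}
The triple $[(G,\{\kappa_j\}),w,\tilde\mu]$ is realized by a $PD_3$-pair if and only if each
$\kappa_j$ is geometric and $\tilde\mu$ satisfies the boundary compatibility and Turaev conditions.
The pair is then unique up to homotopy equivalence rel $Y$, and may be obtained by adding
$1$-handles to pairs with $\pi_1$-injective boundary.
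\end{cor}

\begin{proof}
The conditions are necessary, by Lemmas \ref{necessary} and \ref{alt}. If they hold, the $G$-cover
$\Sigma$ of $Y$ is geometric and $[\Sigma]=\partial\mu$. Realize $(G,V,w,\mu)$ by
Theorem \ref{main}, identify $\partial\widetilde P$ with $\Sigma$ by Lemma \ref{surface}, and extend
$\Sigma\to EG$ equivariantly over $\widetilde P$. The fundamental class maps to $\tilde\mu$, by
\eqref{mv}. Uniqueness follows from Theorem \ref{class}.
\end{proof}

Suppose, as in \cite[Theorem 11]{Hi20}, that $G$ is the free product of one-ended groups $G_i$
($i\in I$) and a virtually free group, and that $\mathrm{Im}(\kappa_j)$ is the free product of
aspherical surface groups and a free group of rank $r_j$. Let $\Gamma$ be the graph on $I\sqcup J$
in which $j$ is joined to $i$ once for each surface factor of $\mathrm{Im}(\kappa_j)$ conjugate
into $G_i$. Put $r=\sum r_j$ and $s=\beta_1(\Gamma)$.

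\begin{cor}
\label{free}
If some class in $H_3(K,Y)$ satisfies the Turaev condition then $G$ has a free factor which is free
of rank $r+s$.
\end{cor}

\begin{proof}
Choose $\Phi$ so that the $j$th component of $G\backslash\Phi$ has a central vertex with trivial
group, carrying $r_j$ loops and joined to one vertex for each surface factor. Let $T$ be given by
Lemma \ref{tree}. Then $G\backslash T$ is obtained from $G\backslash\Phi$ by identifying vertices.
Each $G_i$ fixes a vertex of $T$, and a non-trivial subgroup fixes at most one. Hence the vertices
whose groups are conjugate into the same $G_i$ are identified. These identifications alone give
$\Gamma$, less its isolated vertices in $I$, with $r$ loops added. Further identifications cannot
lower the first Betti number. Thus the free factor $\pi_1(G\backslash T)$ has rank at least $r+s$.
\end{proof}

\section{the loop theorem}

\begin{theorem}
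\label{dehn}
Let $(P,\partial P)$ be a $PD_3$-pair, and let $\gamma$ be a finite, possibly empty, family of
disjoint simple closed curves in $\partial P$ which are null-homotopic in $P$. Then $P$ is homotopy
equivalent rel $\partial P$ to the result of adding $1$-handles to a possibly disconnected
$PD_3$-pair with $\pi_1$-injective boundary, in such a way that each curve in $\gamma$ bounds the
cocore of one of the handles.
\end{theorem}

\begin{proof}
Write $\partial\widetilde P=\Sigma_0(\Phi)$ as in Lemma \ref{alt}. Apply Theorem \ref{main}(3) to
the fundamental quadruple and this forest, to obtain a pair $(P',\partial P')$.
By Lemma \ref{surface} there is an equivalence $\partial\widetilde P\to\partial\widetilde{P'}$ over
$V$ which matches the belt circles. The homeomorphism which it covers extends to a homotopy
equivalence, by Theorem \ref{class}.
\end{proof}

In particular, omitting the handles which correspond to $\gamma$ gives a $PD_3$-pair whose boundary
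is the result of surgery on $\gamma$. This is Dehn's Lemma for $PD_3$-pairs. To deduce that pairs
are well-built we must also split the incompressible pieces along spheres. The following lemma is
essentially known \cite{Bl,Cr00,Cr07}. We give a proof, since we shall need its details in \S9.

\begin{lemma}
\label{spheres}
Let $(P,\partial P)$ have $\pi_1$-injective boundary, and suppose that $w$ does not split. Then it
is an interior connected sum of a $PD_3$-complex, $3$-balls and aspherical pairs
$(R_i,\partial R_i)$ with one-ended fundamental group and $\pi_1$-injective boundary.
\end{lemma}

\begin{proof}
The stabilizers in $V$ are trivial or one-ended. Suppose that $G$ is infinite and that $t\in G$ has
prime order. Then $w(t)=1$, so \eqref{res} and \eqref{ends} give $h(E(G))=h(\Delta^*)=(0,1)$.
By \eqref{fixed}, $t$ fixes no end of $G$. Hence one-ended subgroups of $G$ are torsion free.
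Finitely presentable groups are accessible \cite{Du}, and the edge groups adjacent to a one-ended
vertex group must now be trivial. Thus $G=G_1*\dots*G_n*H$, where each $G_i$ has one end, each
infinite stabilizer is conjugate into some $G_i$, and each set
$V_i=\{v\in V\mid 1\neq G_v\leq G_i\}$ is non-empty. (If $G$ is finite take $n=0$.)

We have $V\cong(\amalg_iG\times_{G_i}V_i)\amalg mG$, where $m$ is the number of boundary spheres.
To model $(K,L)$, take the corresponding pairs for the $(G_i,V_i)$ and $m$ further points of $L$.
Join these pieces by a tree of arcs with ends in $L$, and wedge on $K(H,1)$ at a point of $L$.
The relative chain complex is a direct sum, and so
\begin{equation}
\label{sum}
\Delta(V)\cong\bigoplus_i\bigl(\Lambda\otimes_{G_i}\Delta(V_i)\bigr)
\oplus\bigl(\Lambda\otimes_HI(H)\bigr)\oplus\Lambda^{m+n-1}.
\end{equation}
By Lemma \ref{split}, the components $\mu_i\in H_3(G_i,V_i)$ and $\mu_H\in H_3(H)$ of $\mu$ satisfy
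the Turaev condition. Realize $\mu_i$ by a pair $(R_i,\partial R_i)$, using Lemma \ref{injective},
and realize $\mu_H$ by a $PD_3$-complex, using Turaev's theorem. By duality and \eqref{ends},
$\pi_2(R_i)\cong\Delta(V_i)^\dagger=0$, so $R_i$ is aspherical. Form the interior connected sum of
these pieces and $m$ balls. On collapsing the separating spheres we see that its fundamental
quadruple is $(G,V,w,\sum\mu_i+\mu_H)$. Now apply Theorem \ref{class}.
\end{proof}

\begin{cor}
\label{wellbuilt}
Every $PD_3$-pair whose orientation character does not split is well-built.
In particular, every orientable $PD_3$-pair is well-built.
\end{cor}

\begin{proof}
Apply Lemma \ref{spheres} to the pieces given by Theorem \ref{dehn}, whose groups are free factors
of $G$. The handles along a maximal tree in $G\backslash T$ form a boundary connected sum of these
pieces, to which the other handles are added.
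\end{proof}

\section{peripheral systems}

Finally we suppose that $Y$ and the $\kappa_j$ are given, as in \S7, but that no class
$\tilde\mu$ is specified.

\begin{theorem}
\label{systems}
The system $(G,\{\kappa_j\})$ is the peripheral system of a $PD_3$-pair with orientation character
$w$ if and only if
\begin{enumerate}
\item each $\kappa_j$ is geometric;
\item some fundamental class of $Y$ has image $0$ in $H_2(G;\Z^w)$; and
\item $\Delta(V)$ is stably equivalent to $\Tr I(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity follows from Corollary \ref{triples}. For the converse, orient the $G$-cover
$\Sigma=\Sigma_0(\Phi)$ of $Y$ by a class as in the second condition, so that
$[\Sigma]=\partial\mu_0$ for some $\mu_0\in H_3(G,V)$. By \eqref{mv} and Corollary \ref{triples},
it suffices to find a class with boundary $[\Sigma]$ which satisfies the Turaev condition.
By Lemma \ref{necessary}, some class $\mu$ satisfies this condition. Hence the second sequence in
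\eqref{forestseq} splits, and $\Delta(U)\to\Delta(V)$ is a stable equivalence. We may therefore
replace $V$ by $U$ and $\Sigma$ by $\Sigma_0$.

Realize $\mu$ by a pair $(P,\partial P)$ with $\pi_1$-injective boundary. The classes $\partial\mu$
and $[\Sigma]$ agree on the orbits with finite stabilizer, and agree up to a sign $\epsilon(v)$ on
each other orbit $Gv$. Thus $[\Sigma]=\partial\mu-2z$, where $z$ is the part of $\partial\mu$ on
which $\epsilon=-1$.

Let $G^+=\mathrm{Ker}(w)$, and denote transfer to $G^+$ by a superscript $+$. Apply
Lemma \ref{spheres} to the cover of $P$ with group $G^+$, and use the notation of its proof.
The decomposition \eqref{sum} gives $H_3(G^+,V)=(\oplus_iH_3(G_i,V_i))\oplus H_3(H)$. Here $\partial$
vanishes on $H_3(H)$, and $H_3(G_i,V_i)$ is generated by the corresponding component of $\mu^+$,
since $R_i$ is aspherical. Comparing $\partial\mu_0^+$ with $\partial\mu^+$ shows that $\epsilon$
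is constant on each $V_i$.

Let $\Delta_-$ be the sum of the summands $\Z[G^+]\otimes_{G_i}\Delta(V_i)$ for which $\epsilon=-1$,
and let $\rho$ be the projection of $\Delta$ onto $\Delta_-$ given by \eqref{sum}.
Then $\partial\rho_*\mu^+=z^+$. The submodule $\Delta_-$ is $G$-invariant, because $\epsilon$ is
$G$-invariant and conjugation by $G$ permutes the one-ended free factors of $G^+$.

If $w=1$ let $\theta=2\rho$. Otherwise let $\theta=\rho+g\rho g^{-1}$, where $w(g)=-1$; then
$\theta_*\mu$ is the image of $\rho_*\mu^+$ in $H_3(G,V)$. In either case $\theta$ is
$\Lambda$-linear and $\partial\theta_*\mu=2z$. Since $\theta$ has image in $\Delta_-$ and is
multiplication by 2 there, $(1-\theta)^2=1$. Hence $(1-\theta)_*\mu$ satisfies the Turaev
condition, and its boundary is $[\Sigma]$.
\end{proof}

Neither of the first two conditions can be omitted. The map from a torus to the trivial group
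satisfies all but the first. For the second, let $S$ be the fundamental group of a closed
orientable aspherical surface $F$, and let $G=S*\langle t\rangle$ and $w=1$. Both $F\sharp F$ and
$F\sharp(-F)$ admit geometric homomorphisms onto $S*tSt^{-1}$, given by the identity on each
summand. The second is the peripheral system of $F\times[0,1]$ with a 1-handle joining its two
boundary components. The first has the same module $\Delta$, but its fundamental class has image
$2[F]\neq0$ in $H_2(G;\Z)$.

\begin{thebibliography}{Wa66}

\bibitem[AB]{AB} Auslander, M. and Bridger, M. \textit{Stable Module Theory},
Mem. Amer. Math. Soc. 94 (1969).

\bibitem[BE]{BE} Bieri, R. and Eckmann, B. Relative homology and Poincar\'e duality for group pairs,
J. Pure Appl. Algebra 13 (1978), 277--319.

\bibitem[Bl]{Bl} Bleile, B. Poincar\'e duality pairs of dimension three,
Forum Math. 22 (2010), 277--301.

\bibitem[Bl22]{Bl22} Bleile, B. Realisation and splitting for Poincar\'e duality pairs in dimension three,
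arXiv:2207.14054.

\bibitem[Cr00]{Cr00} Crisp, J. The decomposition of 3-dimensional Poincar\'e complexes,
Comment. Math. Helv. 75 (2000), 232--246.

\bibitem[Cr07]{Cr07} Crisp, J. An algebraic loop theorem and the decomposition of $PD^3$-pairs,
Bull. London Math. Soc. 39 (2007), 46--52.

\bibitem[DH]{DH} Davis, J. F. and Hillman, J. A. Aspherical $PD_4$-pairs, arXiv:2608.21717.

\bibitem[DD]{DD} Dicks, W. and Dunwoody, M. J. \textit{Groups Acting on Graphs},
Cambridge University Press (1989).

\bibitem[Du]{Du} Dunwoody, M. J. The accessibility of finitely presented groups,
Invent. Math. 81 (1985), 449--457.

\bibitem[EL]{EL} Eckmann, B. and Linnell, P. Poincar\'e duality groups of dimension two, II,
Comment. Math. Helv. 58 (1983), 111--114.

\bibitem[EM]{EM} Eckmann, B. and M\"uller, H. Poincar\'e duality groups of dimension two,
Comment. Math. Helv. 55 (1980), 510--520.

\bibitem[Ev]{Ev} Evans, B. Boundary respecting maps of 3-manifolds,
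Pacific J. Math. 42 (1972), 639--655.

\bibitem[He]{He} Hendriks, H. Obstruction theory in 3-dimensional topology: an extension theorem,
J. London Math. Soc. 16 (1977), 160--164.

\bibitem[Hi]{Hi} Hillman, J. A. \textit{Poincar\'e Duality in Dimension 3}, second edition,
The Open Book Series 3, MSP, Berkeley (2024).

\bibitem[Hi20]{Hi20} Hillman, J. A. $PD_3$-pairs with compressible boundary, arXiv:2006.08057.

\bibitem[Hi26]{Hi26} Hillman, J. A. Aspherical $PD_3$-pairs, arXiv:2605.00346.

\bibitem[Kr]{Kr} Kr\"on, B. Cutting up graphs revisited -- a short proof of Stallings' structure theorem,
Groups Complex. Cryptol. 2 (2010), 213--221.

\bibitem[Li]{Li} Linnell, P. A. On accessibility of groups,
J. Pure Appl. Algebra 30 (1983), 39--46.

\bibitem[St]{St} Stallings, J. R. Topology of finite graphs, Invent. Math. 71 (1983), 551--565.

\bibitem[TW]{TW} Thomassen, C. and Woess, W. Vertex-transitive graphs and accessibility,
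J. Combin. Theory Ser. B 58 (1993), 248--268.

\bibitem[Tu]{Tu} Turaev, V. G. Three-dimensional Poincar\'e complexes: homotopy classification and splitting,
Math. USSR-Sb. 67 (1990), 261--282.

\bibitem[Wa66]{Wa66} Wall, C. T. C. Finiteness conditions for CW complexes. II,
Proc. Roy. Soc. Ser. A 295 (1966), 129--139.

\bibitem[Wa]{Wa} Wall, C. T. C. Poincar\'e complexes: I, Ann. of Math. 86 (1967), 213--245.

\end{thebibliography}

\end{document}
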